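\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{fullpage}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\rs}{\mathbin{\upharpoonright}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{questions}{Questions}
\newtheorem{question}[questions]{Question}

\def\pre{\noindent{\bf Proof. }}
\def\fin{\hfill $\Box$\medskip}

\begin{document}

\title{On uncountable minimal prime graphs and posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pouzet and Zaguia found fourteen minimal prime graphs and nineteen minimal prime posets in each uncountable cardinality, and proposed to describe all of them. We show that ZFC does not decide this problem. Under the Continuum Hypothesis there are $2^{\cc}$ pairwise incomparable minimal prime graphs of size continuum; if the continuum is real-valued measurable, the fourteen are the only ones. The fourteen graphs are unavoidable in prime graphs of size $\kappa$ exactly when $\kappa$ is weakly compact, and in the constructible universe the list is complete at no other uncountable cardinal. At $\aleph_1$, its completeness for graphs of finite VC-dimension, and for posets of finite dimension, is independent of ZFC with no use of large cardinals.

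\medskip \noindent {\bf Keywords:} Prime graph, Prime poset, Weakly compact cardinal, Aronszajn tree, Random reals, VC-dimension.
\newline {\bf AMS subject classification (2020).} 05C63, 06A07, 03E05, 03E35
\end{abstract}

\section{Presentation of the results}

We study prime graphs and prime posets of uncountable size. We follow \cite{PZ} for graphs and posets, and \cite{Je} for set theory; $\cc$ stands for $2^{\aleph_0}$. Graphs are undirected and loopless, and $\overline G$ is the complement of $G$. We write $H\leq G$, and say that $G$ \emph{embeds} $H$, when $H$ is isomorphic to an induced subgraph of $G$. Two graphs are \emph{equimorphic} when each embeds the other. A vertex $v$ \emph{splits} a set $X$ if $v\notin X$ and $v$ has both a neighbor and a non-neighbor in $X$. A set that no vertex splits is \emph{autonomous}. A graph with at least four vertices is \emph{prime} if its only autonomous set with more than one element is the whole vertex set. A prime graph is \emph{minimal prime} if it embeds into each of its prime induced subgraphs of the same size. Similar definitions apply to posets.

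Pouzet and Zaguia \cite{PZ} attach to a chain $C$ the following graphs. Each contains a \emph{lower side} $C\times\{0\}$ and an \emph{upper side} $C\times\{1\}$, and the upper side is independent.
\begin{itemize}
\item In $G_0(C)$, $G_1(C)$ and $G_3(C)$ the lower side is independent, and $(x,0)$ is joined to $(y,1)$ when $x\neq y$, $x\leq y$ and $x=y$ respectively. In $G_3(C)$ one more vertex is joined to the upper side.
\item In $G_4(C)$ and $K(C)$ the lower side is a clique, and $(x,0)$ is joined to $(y,1)$ when $x=y$ and $x\leq y$ respectively.
\item $G_c(C)$ is $K(C)$ with a new vertex $c$ joined to the upper side. $G_{ab}(C)$ is $K(C)$ with two new vertices $a,b$, where $a$ is joined to $b$ and to the lower side.
\end{itemize}
For an uncountable cardinal $\kappa$, with reverse order $\kappa^*$, let $\MM(\kappa)$ consist of the fourteen graphs
\[
G_i(\kappa),\ \overline{G_i(\kappa)}\quad (i=0,1,3,4),\qquad
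G_c(C),\ G_{ab}(C),\ \overline{G_{ab}(C)}\quad (C=\kappa,\kappa^*).
\]
By \cite[Section 5]{PZ}, these graphs are minimal prime and pairwise incomparable, the list is closed under complementation up to equimorphy, and its members have nineteen transitive orientations in all. Say that $\MM(\kappa)$ is \emph{complete} if every minimal prime graph of size $\kappa$ is equimorphic to one of its members. A poset is minimal prime exactly when its comparability graph is \cite[Proposition 4]{PZ}. So if $\MM(\kappa)$ is complete, the nineteen orientations are, up to equimorphy, the only minimal prime posets of size $\kappa$.

The description of minimal prime graphs and posets in all cardinalities is proposed in \cite[Section 6]{PZ}. It leads to two questions; a positive answer to the first gives one to the second.

\begin{questions}
Let $\kappa$ be an uncountable cardinal.
\begin{enumerate}[(a)]
\item Does every prime graph of size $\kappa$ embed a member of $\MM(\kappa)$?
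\item Is $\MM(\kappa)$ complete?
\end{enumerate}
\end{questions}

The finite counterpart of (a) was settled by Chudnovsky, Kim, Oum and Seymour \cite{CKOS}. Malliaris and Terry \cite{MT} gave model-theoretic proofs of their theorem, including an infinitary one, and Oudrar, Pouzet and Zaguia \cite{OPZ} used it to classify the minimal prime classes of finite graphs. In uncountable cardinalities, the closest work concerns chains that embed into all their subchains of the same size \cite{Ba}. Moore \cite{Mo} proved it consistent with the Continuum Hypothesis (CH) that $\omega_1$ and $\omega_1^*$ are the only such chains of size $\aleph_1$. Cummings, Eisworth and Moore \cite{CEM} and Shalev \cite{Sh} built others in the constructible universe.

Our main result is that, at the continuum, the number of minimal prime graphs can be as large as possible or as small as possible.

\begin{theorem}\label{thm:continuum}
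\begin{enumerate}[(a)]
\item Under CH there are $2^{\cc}$ pairwise incomparable minimal prime graphs of size $\cc$. They can be chosen bipartite, so there are as many minimal prime posets of height two.
\item If $\cc$ is real-valued measurable, then $\MM(\cc)$ is complete.
\end{enumerate}
\end{theorem}

The hypothesis of (b) is consistent relative to a measurable cardinal \cite{So}. Granting this, the completeness of $\MM(\cc)$ is independent of ZFC. Part (a) has no analogue for chains, since it applies in Moore's model.

Our positive results come from a criterion provable in ZFC. For vertices $v,x$ of a graph, put $v(x):=1$ if they are adjacent and $v(x):=0$ otherwise. The \emph{trace} of $v$ on a set $X$ is the map $v\rs X$. Suppose that the vertex set $V$ has regular uncountable size $\kappa$. A set $S$ of $\kappa$ vertices \emph{converges} to $p:V\to\{0,1\}$ if, for each $x\in V$, fewer than $\kappa$ members $v$ of $S$ satisfy $v(x)\neq p(x)$. The graph is \emph{compact} if every set of $\kappa$ vertices has a convergent subset of size $\kappa$.

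\begin{theorem}\label{thm:compact}
A compact prime graph of regular uncountable size $\kappa$ embeds a member of $\MM(\kappa)$.
\end{theorem}

With it we answer Question (a) in ZFC, and Question (b) in the constructible universe.

\begin{theorem}\label{thm:cardinals}
Let $\kappa$ be an uncountable cardinal.
\begin{enumerate}[(a)]
\item Every prime graph of size $\kappa$ embeds a member of $\MM(\kappa)$ if and only if $\kappa$ is weakly compact.
\item If $\kappa$ is singular, then $\MM(\kappa)$ is not complete.
\item If $\mathbf V=\mathbf L$, then $\MM(\kappa)$ is complete if and only if $\kappa$ is weakly compact.
\end{enumerate}
\end{theorem}

Since $\cc$ is not weakly compact, Theorem \ref{thm:continuum}(b) shows that the hypothesis in (c) cannot be dropped.

At $\aleph_1$ we obtain completeness for a large class of graphs. Call a graph \emph{tame} if every infinite set of vertices has an infinite subset $Z$ such that the number of traces on a finite set $F\subseteq Z$ is bounded by a polynomial in $|F|$. Tameness passes to induced subgraphs. Graphs of finite VC-dimension are tame by the Sauer--Shelah lemma \cite{Sa}. The comparability graph of a poset of dimension $d$ is tame, as it has at most $(2|F|+1)^d$ traces on $F$. So is that of a poset with no infinite antichain: by Ramsey's theorem $Z$ can be taken to be a chain, and then there are at most $(|F|+1)^2$ traces on $F$.

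\begin{theorem}\label{thm:aleph1}
Add at least $\aleph_2$ random reals to a model of $\mathrm{MA}_{\aleph_1}$. In the extension, every tame minimal prime graph of size $\aleph_1$ is equimorphic to a member of $\MM(\aleph_1)$.
\end{theorem}

\begin{corollary}\label{cor:posets}
Each of the following statements is independent of ZFC.
\begin{enumerate}[(a)]
\item Every minimal prime graph of size $\aleph_1$ and finite VC-dimension is equimorphic to one of the fourteen graphs.
\item Every minimal prime poset of size $\aleph_1$ that has finite dimension, or has no infinite antichain, is equimorphic to one of the nineteen posets.
\end{enumerate}
\end{corollary}

We do not know whether tameness can be removed from Theorem \ref{thm:aleph1}.

The next section collects the facts on traces that we need. Theorems \ref{thm:compact}, \ref{thm:continuum} and \ref{thm:aleph1} are proved in Sections \ref{sec:compact}, \ref{sec:continuum} and \ref{sec:aleph1}. Section \ref{sec:examples} contains the examples that give Theorem \ref{thm:cardinals} and Corollary \ref{cor:posets}. We end with some questions.

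\section{Traces}

In this section $G$ is a graph whose vertex set $V$ has regular uncountable size $\kappa$, and \emph{small} means of size less than $\kappa$.

\subsection{Trees of traces}

A set of vertices is \emph{thin} if its members have fewer than $\kappa$ traces on each small subset of $V$. The graph is thin if $V$ is. Write $V$ as the union of a continuous strictly increasing sequence $(W_\delta)_{\delta<\kappa}$ of small sets. The \emph{tree of traces} of a set $S$ of $\kappa$ vertices is
\[
T(S):=\{v\rs W_\delta : \delta<\kappa,\ v\in S\setminus W_\delta\},
\]
ordered by extension. Such trees are classical in partition calculus; they are applied to prime graphs in \cite{MT}.

\begin{lemma}\label{lem:branch}
\begin{enumerate}[(1)]
\item If $p\rs W_\delta\in T(S)$ for unboundedly many $\delta$, then some subset of $S$ of size $\kappa$ converges to $p$.
\item If $\kappa$ has the tree property and $G$ is thin, then $G$ is compact.
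\end{enumerate}
\end{lemma}

\pre (1) For each such $\delta$ pick $v_\delta\in S\setminus W_\delta$ that agrees with $p$ on $W_\delta$. There are $\kappa$ distinct vertices among the $v_\delta$, and they converge to $p$.

(2) Each $T(S)$ has height $\kappa$ and small levels, so it has a branch of length $\kappa$. Apply (1) to the union of that branch. \fin

\subsection{Basic facts about prime subgraphs}

We shall use the following facts. The intersection of an autonomous set with a set $F$ is autonomous in the graph induced on $F$. A union of autonomous sets with a common vertex is autonomous. Every prime graph has an induced path on four vertices \cite{Ke}. A bipartite graph with at least four vertices is prime exactly when it is connected and no two vertices have the same neighborhood \cite[Proposition 1]{PZ}.

The next lemma is well known; for (3), compare \cite{Il}.

\begin{lemma}\label{lem:closure}
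Let $G$ be prime and let $S$ be a set of at least two vertices. Put $S^0:=S$, and let $S^{k+1}$ consist of $S^k$ and the vertices that split $S^k$.
\begin{enumerate}[(1)]
\item $\bigcup_k S^k=V$.
\item If $S$ and $S'$ are finite, there is a finite set $F\supseteq S\cup S'$ such that, in the graph induced on $F$, every autonomous set containing $S$ contains $S'$.
\item Every infinite set of vertices lies in a set of the same size that induces a prime graph.
\end{enumerate}
\end{lemma}

\pre The union in (1) is autonomous. For (2), attach to each vertex of $S^{k+1}\setminus S^k$ a pair in $S^k$ that it splits, and close $S\cup S'$ under this operation. For (3), close the given set under a choice of $F$ for every pair $S$ and singleton $S'$. \fin

\begin{lemma}\label{lem:wide}
Let $G$ be prime and not thin. There are a small set $D$ and a set $Y\subseteq V\setminus D$ of size $\kappa$ such that the members of $Y$ have distinct traces on $D$, and $D\cup Y'$ induces a prime graph for every $Y'\subseteq Y$.
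\end{lemma}

\pre By Lemma \ref{lem:closure}(3), there is a small set $D$ that induces a prime graph and carries $\kappa$ traces. Choose $\kappa$ vertices outside $D$ with distinct traces on $D$. Discard those with a constant trace, and those that agree on $D\setminus\{d\}$ with some $d\in D$. Only a small set is discarded; let $Y$ be the rest.

Let $M$ be autonomous in $D\cup Y'$, with $|M|\geq2$. It is not contained in $Y'$, since traces on $D$ are distinct. It cannot meet $D$ in a single vertex $d$, since another member of $M$ would agree with $d$ on $D\setminus\{d\}$. Hence $D\subseteq M$. Every vertex of $Y'$ splits $D$, so $M=D\cup Y'$. \fin

\section{Proof of Theorem \ref{thm:compact}}\label{sec:compact}

Let $G$ be compact and prime, with vertex set $V$ of size $\kappa$. We shall produce two sequences linked by a matching, by the complement of a matching or by a half graph, as in \cite{PZ}. Our treatment of the last case is adapted from \cite[Section 5]{CKOS}.

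If every pair of vertices were split by fewer than $\kappa$ vertices, then for a pair $S$ all the sets $S^k$ would be small, contrary to Lemma \ref{lem:closure}(1). So some pair is split by $\kappa$ vertices. By compactness, $\kappa$ of them converge. Their limit $p$ takes different values on the pair, so $p$ is \emph{not constant}.

Call a vertex $v$ \emph{exceptional} if it agrees with $p$ on $V\setminus\{v\}$. Two exceptional vertices would form an autonomous set, so there is at most one. Identify the set of all other vertices with $\kappa$. For $0<\alpha<\kappa$ let
\[
S_\alpha:=\{v\in V\setminus\alpha : v\rs\alpha=p\rs\alpha\}.
\]
This set has size $\kappa$, differs from $V$, and contains the exceptional vertex if there is one. Some vertex $z_\alpha$ splits it. No member of $\alpha$ does, so $z_\alpha\geq\alpha$ and $z_\alpha\rs\alpha\neq p\rs\alpha$. Choose $u_\alpha\in S_\alpha$ with $u_\alpha(z_\alpha)\neq p(z_\alpha)$. This vertex is not exceptional, so $u_\alpha\geq\alpha$.

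By Fodor's lemma, there is a non-exceptional vertex $x$ such that $z_\alpha(x)\neq p(x)$ for stationarily many $\alpha>x$. Keep $\kappa$ of these indices, so spaced that $u_\alpha,z_\alpha<\beta$ whenever $\alpha<\beta$ are kept. Then the $u_\alpha$ converge to $p$. By compactness we may suppose that the $z_\alpha$ converge, say to $q$. After thinning once more and reindexing by $\kappa$, we have:
\begin{enumerate}[(1)]
\item for $\alpha<\beta$, on the pair $\{u_\alpha,z_\alpha\}$ the vertex $u_\beta$ agrees with $p$ and the vertex $z_\beta$ agrees with $q$;
\item the values $p(u_\alpha)$, $q(z_\alpha)$, $\pi:=p(z_\alpha)$ and $\rho:=q(u_\alpha)$ do not depend on $\alpha$;
\item $u_\alpha(x)=p(x)\neq q(x)=z_\alpha(x)$ for all $\alpha$.
\end{enumerate}
Thus each of $U:=\{u_\alpha:\alpha<\kappa\}$ and $Z:=\{z_\alpha:\alpha<\kappa\}$ is a clique or an independent set, and $z_\alpha(u_\beta)$ equals $\pi$, $1-\pi$ or $\rho$ according as $\alpha<\beta$, $\alpha=\beta$ or $\alpha>\beta$.

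\medskip\noindent\textbf{Case 1.} $\rho=\pi$.

In $G$ or in $\overline G$, the edges between $U$ and $Z$ form a perfect matching. Work in that graph. If $U$ and $Z$ are independent, then together with $x$ they form $G_3(\kappa)$. If exactly one is a clique, they form $G_4(\kappa)$. If both are cliques, they form $\overline{G_0(\kappa)}$. These three graphs and their complements are in $\MM(\kappa)$.

\medskip\noindent\textbf{Case 2.} $\rho=1-\pi$.

Put $(r_\alpha,s_\alpha):=(u_\alpha,z_\alpha)$ if $\pi=0$, and $(r_\alpha,s_\alpha):=(z_\alpha,u_{\alpha+1})$ if $\pi=1$. Then $r_\alpha$ is adjacent to $s_\beta$ if and only if $\alpha\leq\beta$. In $\overline G$, the vertex $s_\alpha$ is adjacent to $r_{\beta+1}$ if and only if $\alpha\leq\beta$. So we find $G_1(\kappa)$ if $U$ and $Z$ are independent, and $\overline{G_1(\kappa)}$ if both are cliques.

Otherwise $G$ contains a copy of $K(C)$ with $C\in\{\kappa,\kappa^*\}$. Let $p_0$ and $p_1$ be the limits of its lower and upper sides, so that $\{p_0,p_1\}=\{p,q\}$. Deleting a proper initial segment of the indices leaves a copy of $K(C)$. We may therefore suppose that any two given vertices lie outside the copy and are linked to its sides as $p_0$ and $p_1$ prescribe.

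If some vertex $v$ has $p_0(v)=0$ and $p_1(v)=1$, then $G$ embeds $G_c(C)$. Suppose there is none, and let
\[
N:=\{v: p(v)\neq q(v)\}=\{v: p_0(v)=1 \text{ and } p_1(v)=0\}.
\]
We have $x\in N$, and $N\neq V$ because $p$ is not constant. If $a(b)=p(b)$ held for all $a\in N$ and $b\notin N$, then $N$ would be autonomous. It would thus equal $\{x\}$, and $x$ would be exceptional, which is false. So there are $a\in N$ and $b\notin N$ with
\[
a(b)\neq p_0(b)=p_1(b).
\]
If $p_0(b)=0$, then $a$, $b$ and the copy of $K(C)$ form $G_{ab}(C)$. If $p_0(b)=1$, pass to $\overline G$, where the clique and the independent set exchange their roles. There $a$ and $b$ extend a copy of $K(C')$ to a copy of $G_{ab}(C')$, for some $C'\in\{\kappa,\kappa^*\}$. Hence $G$ embeds $\overline{G_{ab}(C')}$. \fin

In particular, a compact minimal prime graph of size $\kappa$ is equimorphic to a member of $\MM(\kappa)$.

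\section{Proof of Theorem \ref{thm:continuum}}\label{sec:continuum}

\subsection{The Continuum Hypothesis}

Assume CH. For a set $Y$ of maps from $\NN$ to $\{0,1\}$, let $B(Y)$ be the bipartite graph on $\NN\cup Y$ in which $k$ is joined to $y$ when $y(k)=1$. Note that $B(Y)$ embeds into the subgraph induced on $X\cup Y'$, where $X\subseteq\NN$ and $Y'\subseteq Y$, as soon as some injection $g:\NN\to X$ satisfies
\begin{equation}\label{eq:onto}
Y\subseteq\{y\circ g: y\in Y'\}.
\end{equation}
We shall obtain (\ref{eq:onto}) by the idea behind Sierpi\'nski's onto mapping principle (see \cite{Mi}). The additional difficulty is to treat all subsets $X$ of $\NN$ at once, including those on which the construction has already prescribed values.

\medskip\noindent\textbf{The construction.}
List the infinite subsets of $\NN$ as $(X_\xi)_{\xi<\omega_1}$. For each $\xi$ choose an infinite set $I_\xi\subseteq X_\xi$ of density zero which, for every $\eta\leq\xi$, is almost contained in $X_\eta$ or almost disjoint from it. A \emph{frame} of index $\xi$ is the increasing enumeration of a cofinite subset of $I_\xi$. List $2^{<\omega_1}$ without repetition as $(\sigma_\alpha)_{\alpha<\omega_1}$, each sequence coming after its proper initial segments. Let $Y_*$ consist of the constant map $1$ and the characteristic functions of the singletons of $\NN$.

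We define maps $y_\alpha:\NN\to\{0,1\}$ together with an increasing sequence $(M_\alpha)_{\alpha<\omega_1}$ of countable elementary submodels of $H(\omega_2)$. The model $M_0$ contains the sequences $(X_\xi)$ and $(I_\xi)$ and an enumeration of $H(\omega_1)$ in type $\omega_1$. The model $M_{\alpha+1}$ contains $M_\alpha$ and $y_\alpha$ as elements. Thus every hereditarily countable set belongs to some $M_\alpha$. Let $E_\beta$ be the set of injections $\NN\to\NN$ that belong to $M_\beta$, and put
\[
A_\alpha:=Y_*\cup\{y_\gamma:\sigma_\gamma\subsetneq\sigma_\alpha\}.
\]
We require that $y_\alpha\notin M_\alpha$, and that for all $\beta<\alpha$, all $X\subseteq\NN$ in $M_\beta$ and all $s:E_\beta\to A_\alpha$ in $M_\alpha$, one of the following holds:
\begin{enumerate}[(i)]
\item $y_\alpha\circ g=s(g)$ for some $g\in E_\beta$ with range in $X$;
\item up to a finite set, $X$ is covered by the ranges of finitely many $e_i\in E_\beta$ such that $y_\alpha\circ e_i\in A_\alpha$.
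\end{enumerate}

These are countably many tasks. We meet them one at a time, building $y_\alpha$ as an increasing union of partial maps. Each partial map is the union, with disjoint domains, of a finite map and of finitely many maps $z\circ e^{-1}$, where $z\in A_\alpha$ and $e$ is a frame. Its domain has density zero. We can therefore always extend it so that it is defined at a given integer, or so that it differs from a given member of $M_\alpha$.

Consider a task $(\beta,X,s)$. Let $X'$ be obtained from $X$ by removing the ranges of the frames used so far that belong to $M_\beta$. If $X'$ is finite, (ii) holds. Otherwise, let $k$ be the number of the other frames used so far, and partition $X'$ into $k+1$ infinite sets belonging to $M_\beta$. Each piece is some $X_\eta$ with $\eta<M_\beta\cap\omega_1$, whereas the $k$ frames have index at least $M_\beta\cap\omega_1$. Hence the range of each of these frames has infinite intersection with at most one piece. So some piece $X_\eta$ is almost disjoint from the current domain. Take a frame $g$ of index $\eta$ whose range misses that domain. Then $g\in E_\beta$, and adding $s(g)\circ g^{-1}$ secures (i). This completes the construction.

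For $b\in2^{\omega_1}$ put
\[
Y_b:=Y_*\cup\{y_\alpha:\sigma_\alpha\subset b\}.
\]
We have $y_\gamma\in M_\alpha$ if and only if $\gamma<\alpha$. Consequently $|Y_b|=\aleph_1$, and $A_\alpha=Y_b\cap M_\alpha$ whenever $\sigma_\alpha\subset b$. No member of $Y_b$ is identically zero. Thanks to $Y_*$, the graph $B(Y_b)$ is connected and its vertices have distinct neighborhoods, so it is prime.

\begin{lemma}\label{lem:onto}
Let $b\in2^{\omega_1}$ and $\beta<\gamma<\omega_1$. Let $s:E_\beta\to Y_b\cap M_\gamma$ belong to $M_\alpha$ for every $\alpha\geq\gamma$ with $\sigma_\alpha\subset b$. Then, for every $y\in Y_b$ and every $X\subseteq\NN$ in $M_\beta$, either $y\rs X\in M_\gamma$, or $y\circ g=s(g)$ for some $g\in E_\beta$ with range in $X$.
\end{lemma}

\pre This is clear if $y\in M_\gamma$. Otherwise $y=y_\alpha$ with $\alpha\geq\gamma$ and $\sigma_\alpha\subset b$. We argue by induction on $\alpha$, for all $s$ and $X$ simultaneously. The triple $(\beta,X,s)$ was a task for $y_\alpha$. If (i) holds, we are done. If (ii) holds, put
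\[
z_i:=y\circ e_i,\qquad X^i:=e_i^{-1}[X],\qquad s_i(g):=s(e_i\circ g).
\]
Then $z_i\in A_\alpha$, $X^i\in M_\beta$, and $s_i$ satisfies the same hypothesis as $s$. So the conclusion holds for $z_i$, $X^i$ and $s_i$. If $z_i\circ g=s_i(g)$ for some $i$ and some $g\in E_\beta$ with range in $X^i$, then $e_i\circ g$ is as required. If not, every $z_i\rs X^i$ is in $M_\gamma$. Then so is $y\rs X$, which is the union of a finite map and of the maps $(z_i\rs X^i)\circ e_i^{-1}$. \fin

\noindent\textbf{Each $B(Y_b)$ is minimal prime.}
Let $X\subseteq\NN$ and $Y'\subseteq Y_b$ induce an uncountable prime graph. The members of $Y'$ have distinct restrictions to $X$. Take $\beta$ with $X\in M_\beta$, and suppose that no $g\in E_\beta$ with range in $X$ satisfies (\ref{eq:onto}) for $Y=Y_b$. For each $g\in E_\beta$ with range in $X$, choose
\[
s(g)\in Y_b\setminus\{y\circ g:y\in Y'\},
\]
and for the other $g\in E_\beta$ choose $s(g)\in Y_*$. The map $s$, and hence each of its values, belongs to some $M_\gamma$ with $\gamma>\beta$. By Lemma \ref{lem:onto}, $y\rs X\in M_\gamma$ for every $y\in Y'$. This is impossible, as $M_\gamma$ is countable.

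\medskip\noindent\textbf{The graphs $B(Y_b)$ are pairwise incomparable.}
Suppose that $b\neq b'$ and that $B(Y_b)$ embeds into $B(Y_{b'})$. By connectedness and cardinality, the embedding sends $Y_b$ into $Y_{b'}$ and restricts to an injection $g:\NN\to\NN$. Take $\beta$ with $g\in M_\beta$, and let $X$ be the range of $g$. Take $\gamma>\beta$ such that $\sigma_\gamma$ is an initial segment of $b$ but not of $b'$. Let $y\in Y_{b'}$ be the image of $y_\gamma$. Then
\[
y\rs X=y_\gamma\circ g^{-1}\in M_{\gamma+1}\setminus M_\gamma .
\]
Hence $M_{\gamma+1}$ contains a map $s:E_\beta\to Y_*$ such that $s(h)\neq y\circ h$ for every $h\in E_\beta$ with range in $X$. Every $\alpha\geq\gamma$ with $\sigma_\alpha\subset b'$ is greater than $\gamma$. So Lemma \ref{lem:onto} applies to $b'$ and $s$, and both of its alternatives fail for $y$. This contradiction proves (a). \fin

\subsection{A real-valued measurable continuum}

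Let $\kappa:=\cc$ be real-valued measurable. Thus every set of size $\kappa$ carries a $\kappa$-additive probability measure, defined on all its subsets and vanishing on points. The cardinal $\kappa$ is regular. By a theorem of Silver it has the tree property, and by a theorem of Prikry \cite{Pr} it satisfies $\kappa^{<\kappa}=\kappa$; see \cite{Fr,Ka} for these facts.

Let $G$ be minimal prime of size $\kappa$. By Lemma \ref{lem:branch} and Theorem \ref{thm:compact}, it suffices to prove that $G$ is thin. Suppose it is not. We diagonalize in the manner of Dushnik and Miller \cite{DM}, using the measure to keep enough vertices available.

Take $D$ and $Y$ as in Lemma \ref{lem:wide}, and fix a measure as above on $D\cup Y$. List the injections from $D$ to $D\cup Y$ as $(g_\xi)_{\xi<\kappa}$. For $y\in Y$ put
\[
S_\xi(y):=\{w\in D\cup Y: w(g_\xi(d))=y(d)\text{ for all }d\in D\}.
\]
For fixed $\xi$ these $\kappa$ sets are pairwise disjoint. So only countably many have positive measure, and fewer than $\kappa$ meet a given small set. Recursively choose $y_\xi\in Y$ such that $S_\xi(y_\xi)$ is null and misses $D\cup\{w_\eta:\eta<\xi\}$, and then choose a new vertex $w_\xi\in Y$ outside the null set $\bigcup_{\eta\leq\xi}S_\eta(y_\eta)$.

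The set $W:=D\cup\{w_\xi:\xi<\kappa\}$ induces a prime graph of size $\kappa$ and misses every $S_\xi(y_\xi)$. By minimality there is an embedding $f$ of $G$ into this graph. But $f\rs D=g_\xi$ for some $\xi$, and then $f(y_\xi)\in W\cap S_\xi(y_\xi)$. This contradiction proves (b). \fin

\section{Proof of Theorem \ref{thm:aleph1}}\label{sec:aleph1}

In the study of Aronszajn lines \cite{AS,Mo}, one uses the fact that an embedding below a limit level determines where the nodes of that level go. For graphs this fails, because an embedding only determines traces on its own range. We show that tameness restores the property on a suitable subgraph. Random reals then let us delete the vertices that an embedding would need. Only Lemma \ref{lem:random} depends on the model.

\subsection{Systems}

A \emph{system} is a graph $H$ whose vertex set $W$ is partitioned into a countable set $D$ and tuples $(t^0_\alpha,\dots,t^{n-1}_\alpha)$, $\alpha<\omega_1$, of a fixed length $n\geq1$. We let $W_\delta$ consist of $D$ and the tuples of index less than $\delta$. The sets $S_i:=\{t^i_\alpha:\alpha<\omega_1\}$ are the \emph{coordinates}. For an uncountable $A\subseteq\omega_1$, the \emph{subsystem} $H_A$ is induced on $D$ and the tuples with index in $A$. A system is \emph{self-similar} if it embeds, as a graph, into each of its subsystems. Subsystems of a self-similar system are self-similar.

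\begin{lemma}\label{lem:system}
Every prime graph $G$ of size $\aleph_1$ has an induced subgraph which is a system and all of whose subsystems embed an uncountable prime graph.
\end{lemma}

\pre If $G$ is not thin, use Lemma \ref{lem:wide}, with $n=1$. Suppose that $G$ is thin, with vertex set $\omega_1$, and let $P$ induce a path on four vertices. For each $\delta$ choose distinct $u_\delta,v_\delta\geq\delta$ with the same trace on $\delta$. Lemma \ref{lem:closure}(2) gives a finite set $F_\delta\supseteq P\cup\{u_\delta,v_\delta\}$ in which an autonomous set contains $P$ if and only if it contains $\{u_\delta,v_\delta\}$. Uncountably many of the $F_\delta$ form a $\Delta$-system with root $D$ and petals of equal size, with $u_\delta,v_\delta\notin D$. This is our system; we keep the original indices.

Consider a subsystem $H_A$, and let $L$ be its least autonomous set containing $P$. Then $u_\delta,v_\delta\in L$ for all $\delta\in A$. Autonomous sets of the graph induced on $L$ are autonomous in $H_A$. So a proper autonomous subset of $L$ does not contain $P$. Therefore it contains no pair $\{u_\delta,v_\delta\}$ with $\delta\in A$, and it meets $P$ in at most one vertex.

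The union of two intersecting proper autonomous subsets of $L$ meets $P$ in at most two vertices. It is thus proper again, and meets $P$ in at most one vertex. It follows that each vertex of $L$ lies in a largest proper autonomous subset of $L$. These sets partition $L$ into at least four blocks, and by their maximality a transversal $R$ induces a prime graph.

If $R$ were countable, we could take $\delta\in A$ with $R\subseteq\delta$. The vertices $u_\delta$ and $v_\delta$ lie in different blocks. A third member of $R$ splits the representatives of these blocks, and so splits $\{u_\delta,v_\delta\}$. This contradicts the choice of $u_\delta$ and $v_\delta$. \fin

A coordinate is \emph{separated} if its members have distinct traces on $D$. It is \emph{loose} if its restriction to a subsystem never converges in that subsystem. A system is \emph{normal} if every coordinate is thin or separated, and every coordinate is convergent or loose. Subsystems of a normal system are normal, with the same loose coordinates.

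Any system can be made normal. If a coordinate is not thin, it has uncountably many traces on some $W_\delta$. Replace $D$ by $W_\delta$ and keep an uncountable set of later tuples on which these traces are distinct. This makes the coordinate separated, while thin or separated coordinates remain so. After at most $n$ such steps, pass to a subsystem with as many convergent coordinates as possible. Each subsystem of the resulting normal system contains a subsystem of the original one.

The members of loose coordinates are the \emph{loose vertices}. By Lemma \ref{lem:branch}(1):
\begin{enumerate}[(L)]
\item For each $p:W\to\{0,1\}$, there are only countably many $\delta$ such that some loose vertex outside $W_\delta$ agrees with $p$ on $W_\delta$.
\end{enumerate}

\subsection{Tight systems}

Let $f$ be an embedding of a normal system $H$ into itself. For $v\notin W_\delta$ put
\[
[v]_{f,\delta}:=\{w\in W\setminus W_\delta: w(f(x))=v(x)\text{ for all }x\in W_\delta\}.
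\]
For a club of $\delta$ we have $f^{-1}[W_\delta]=W_\delta$, and then $f(v)\in[v]_{f,\delta}$. Say that $\delta$ is \emph{good} for $f$ if, for some $v\notin W_\delta$, all members of $[v]_{f,\delta}$ are loose and have the same trace on $W_\delta$. The system is \emph{tight} if every such $f$ has stationarily many good ordinals.

\begin{lemma}\label{lem:tight}
A tame normal system with a loose coordinate has a tight subsystem.
\end{lemma}

\pre Let $H$ be such a system, and suppose that none of its subsystems is tight. Take an embedding $f$ of $H$ into itself and a club $\Gamma$ of limit ordinals $\delta$ that are not good for $f$ and satisfy $f^{-1}[W_\delta]=W_\delta$.

We may suppose that, for $\delta\in\Gamma$ and every loose $v\notin W_\delta$, all members of $[v]_{f,\delta}$ are loose. Indeed, let a coordinate converge to $p$. For a club of $\delta$, all its members outside $W_\delta$ agree with $p$ on $W_\delta$. If one of them lies in $[v]_{f,\delta}$, then $v$ agrees with $p\circ f$ on $W_\delta$. By (L) this happens for only countably many $\delta$.

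Let $\delta\in\Gamma$, let $S_i$ be loose, and put $y:=f(t^i_\delta)$. Then $y$ is loose and $y\notin W_\delta$. As $\delta$ is not good, there is a loose vertex $y'\notin W_\delta$ that agrees with $y$ on $f[W_\delta]$ and differs from $y$ at some point of $W_\delta$. By Fodor's lemma, there are a stationary set $A\subseteq\Gamma$ and a set $F$ of at most $n$ vertices such that this point lies in $F$ for all $\delta\in A$ and all loose $S_i$. Let $H'$ be the image of $H_A$ under $f$, with the system structure carried over by $f$. It is an induced subgraph of $H$.

\medskip\noindent\textbf{Claim.} Let $Z$ be a finite set of vertices of $H'$, and let $\tau$ be the trace on $Z$ of uncountably many loose vertices of $H'$. Then $\tau$ has two distinct extensions to $Z\cup F$, each of which is the trace of uncountably many loose vertices of $H$.

\medskip Indeed, $Z\subseteq f[W_\delta]$ for all large $\delta$. So for uncountably many $\delta$ we have a pair $y,y'$ as above, both with trace $\tau$ on $Z$, and differing on $F$. Uncountably many of these pairs have the same two traces on $Z\cup F$. Since $y,y'\notin W_\delta$, each of these two traces occurs uncountably often. This proves the claim.

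The system $H'$ is isomorphic to a subsystem of $H$, so we can repeat the construction. We get systems $H=H^0\supseteq H^1\supseteq\cdots$ and sets $F_k=\{x^0_k,\dots,x^{n-1}_k\}$ of vertices of $H^k$, listed with possible repetitions, such that the claim holds for $H^k$, $H^{k+1}$ and $F_k$.

Let $K\subseteq\NN$ be finite. Start with the empty trace in some $H^m$ with $m>\max K$, and apply the claim for $k=m-1,\dots,0$. For $k\in K$, add $F_k$ to the domain and double the number of traces. For $k\notin K$, keep the same domain and traces, which by the claim still occur on uncountably many loose vertices of $H^k$. We conclude that there are at least $2^{|K|}$ traces on $\bigcup_{k\in K}F_k$.

On the other hand, $n$ applications of tameness give an infinite $K_0\subseteq\NN$ such that, for each $j<n$, the number of traces on finite subsets of $\{x^j_k:k\in K_0\}$ is polynomially bounded. For finite $K\subseteq K_0$, the number of traces on $\bigcup_{k\in K}F_k$ is then at most a product of $n$ polynomials in $|K|$. This is a contradiction. \fin

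\subsection{Random subsystems}

Let $\mathbf V$ satisfy $\mathrm{MA}_{\aleph_1}$, let $\theta\geq\aleph_2$, and let $r\in2^\theta$ be generic for the product measure algebra. We use Laver's theorem \cite{La} that in $\mathbf V[r]$ every Aronszajn tree is special. That is, such a tree admits a map to $\NN$ that is injective on chains.

\begin{lemma}\label{lem:random}
In $\mathbf V[r]$, no self-similar normal system with a loose coordinate is tight.
\end{lemma}

\pre Suppose that $H$ is a counterexample. Let $T$ be the disjoint union of the trees $T(S_i)$ over the loose coordinates, and write its nodes as pairs $(i,\tau)$. By (L), it has no uncountable chain. If $S_i$ is thin, then $T(S_i)$ is an Aronszajn tree. If $S_i$ is separated, then $T(S_i)$ is a union of mutually incomparable countable chains. So there is a map $h:T\to\NN$ that is injective on chains.

The system $H$ and the map $h$ belong to $\mathbf V_0:=\mathbf V[r\rs I]$ for some $I\subseteq\theta$ of size $\aleph_1$. Moreover, $\mathbf V[r]$ is an extension of $\mathbf V_0$ by the measure algebra of $2^{\theta\setminus I}$. We work in $\mathbf V_0$ and call the elements of this algebra \emph{events}. Each event has a countable support in $\theta\setminus I$. Let $b_0$ be a nonzero event forcing that $H$ is a counterexample, with the given loose coordinates.

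Choose pairwise disjoint countably infinite sets $J_u\subseteq\theta\setminus I$, for $u\in T$, all disjoint from the support of $b_0$. Let $K_u$ be an event with support $J_u$ and measure $2^{-h(u)-2}/n$. Let $\dot A$ name the set of those $\alpha$ for which none of the events
\[
K_{(i,\,t^i_\alpha\rs W_\delta)}\qquad(S_i\text{ loose},\ \delta\leq\alpha)
\]
occurs. The nodes listed here form at most $n$ chains, so $\alpha\in\dot A$ with probability at least $1/2$. The events ``$\dot A\not\subseteq\beta$'' decrease as $\beta<\omega_1$ grows, hence are eventually constant. Thus $\dot A$ is uncountable with probability at least $1/2$, independently of $b_0$. Take a nonzero $b_1\leq b_0$ forcing that $\dot A$ is uncountable, and a name $\dot f$ that $b_1$ forces to be an embedding of $H$ into $H_{\dot A}$.

Below $b_1$, each vertex has only countably many possible images and preimages under $\dot f$. So there is a club $\Gamma\in\mathbf V_0$ such that for all $\delta\in\Gamma$:
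\begin{enumerate}[(1)]
\item $b_1$ forces $\dot f^{-1}[W_\delta]=W_\delta$;
\item $b_1$ and the events $b_1\wedge\|\dot f(x)=w\|$, for $x\in W_\delta$ and $w\in W$, have a common support that misses $J_u$ for every node $u$ of level $\delta$.
\end{enumerate}
Since $b_1$ forces tightness, it forces that some member of $\Gamma$ is good for $\dot f$. Hence there are $\delta\in\Gamma$, a vertex $v\notin W_\delta$ and a trace $\tau$ on $W_\delta$ for which the event
\[
b_2:=b_1\wedge\big\|\text{all members of }[v]_{\dot f,\delta}\text{ are loose and have trace }\tau\text{ on }W_\delta\big\|
\]
is nonzero. The set $[v]_{\dot f,\delta}$ depends only on $\dot f\rs W_\delta$. By (2), $b_2$ is therefore independent of the events $K_u$ of level $\delta$. So the meet of $b_2$ with the finitely many events $K_{(i,\tau)}$, $(i,\tau)\in T$, is nonzero.

By (1), this meet forces $\dot f(v)\in[v]_{\dot f,\delta}$. It thus forces that $\dot f(v)=t^i_\alpha$ for some loose $S_i$ and some $\alpha\geq\delta$ with $t^i_\alpha\rs W_\delta=\tau$. As $K_{(i,\tau)}$ occurs, $\alpha\notin\dot A$. This contradicts the choice of $\dot f$. \fin

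We now prove Theorem \ref{thm:aleph1}. In $\mathbf V[r]$, let $G$ be tame and minimal prime of size $\aleph_1$. By Lemma \ref{lem:system} and the remarks after it, $G$ has an induced subgraph $H$ which is a normal system and all of whose subsystems embed an uncountable prime graph. By minimality, $G$ embeds into each of these subsystems, so $H$ is self-similar. Lemmas \ref{lem:tight} and \ref{lem:random} show that $H$ has no loose coordinate. All its coordinates converge, so $H$ is compact. Since $G\leq H$, the graph $G$ is compact too, and Theorem \ref{thm:compact} applies. \fin

\section{Examples of prime graphs and posets}\label{sec:examples}

\subsection{Two copies of a graph}

Given an infinite connected graph $G$, let $G^{(2)}$ consist of two disjoint copies of $G$, with each vertex $(x,0)$ of the first joined to its counterpart $(x,1)$ in the second.

\begin{lemma}\label{lem:double}
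The graph $G^{(2)}$ is prime.
\end{lemma}

\pre Let $M$ be autonomous with $|M|\geq2$. We first show that $M$ contains both copies of some vertex. If $M$ contains $(x,i)$ and $(y,i)$ with $x\neq y$, it contains $(x,1-i)$, which splits them. Otherwise $M=\{(x,0),(y,1)\}$. If $x\neq y$ here, autonomy forces $\{x,y\}$ to be a connected component of $G$, which is impossible.

If both copies of $x$ are in $M$ and $y$ is a neighbor of $x$, then both copies of $y$ split the copies of $x$, so they are in $M$. By connectedness, $M$ is the whole vertex set. \fin

\subsection{Half graphs}

For a chain $C$, let $2\cdot C$ be the chain obtained by replacing each point by two consecutive points.

\begin{lemma}\label{lem:chain}
Let $C$ be a chain of uncountable size $\kappa$ that embeds neither $\kappa$ nor $\kappa^*$. Suppose that $2\cdot C$ embeds into every subchain of $C$ of size $\kappa$. Then $G_1(C)$ is minimal prime and is not equimorphic to a member of $\MM(\kappa)$.
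\end{lemma}

\pre The graph $G_1(C)$ is connected and bipartite, and its vertices have distinct neighborhoods, so it is prime. Let $(X\times\{0\})\cup(Y\times\{1\})$ induce a prime subgraph of size $\kappa$. By symmetry suppose $|Y|=\kappa$. Embed $2\cdot C$ into $Y$, sending the two copies of $t\in C$ to $y^-_t<y^+_t$. Since $(y^-_t,1)$ and $(y^+_t,1)$ have different neighborhoods in the subgraph, some $x_t\in X$ satisfies $y^-_t<x_t\leq y^+_t$. Then $x_t\leq y^+_{t'}$ if and only if $t\leq t'$, and this gives a copy of $G_1(C)$.

The graph $G_1(C)$ has no triangle and no induced pair of disjoint edges. The only member of $\MM(\kappa)$ with these properties is $G_1(\kappa)$. An embedding of $G_1(\kappa)$ into $G_1(C)$ would embed $\kappa$ or $\kappa^*$ into $C$. \fin

\subsection{Proof of Theorem \ref{thm:cardinals} and Corollary \ref{cor:posets}}

(a) A weakly compact cardinal $\kappa$ is inaccessible and has the tree property. So every graph of size $\kappa$ is thin, hence compact by Lemma \ref{lem:branch}, and Theorem \ref{thm:compact} applies.

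Conversely, suppose that $\kappa$ is not weakly compact. Some graph $G$ of size $\kappa$ has no clique and no independent set of size $\kappa$. Replacing $G$ by $\overline G$ if necessary, we may suppose it connected. Then $G^{(2)}$ is prime by Lemma \ref{lem:double}. It has no clique and no independent set of size $\kappa$ either, so it embeds no member of $\MM(\kappa)$.

(b) Let $(\kappa_i)_{i<\mathrm{cf}\,\kappa}$ be an increasing sequence of infinite cardinals with supremum $\kappa$, and put $C:=\sum_{i<\mathrm{cf}\,\kappa}\kappa_i^*$. Well-ordered subsets of $C$ have size at most $\mathrm{cf}\,\kappa$. Dually well-ordered subsets meet only finitely many summands. So $C$ embeds neither $\kappa$ nor $\kappa^*$.

Let $Y\subseteq C$ have size $\kappa$. For each $i$, cofinally many summands contain at least $\kappa_i$ points of $Y$, and hence a copy of $2\cdot\kappa_i^*$ inside $Y$. Choosing such summands in increasing order, we embed $2\cdot C$ into $Y$. Apply Lemma \ref{lem:chain}.

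(c) By (a) and (b), we need only consider a regular $\kappa$ that is not weakly compact. We use the following result of Shalev \cite[Sections 3 and 4]{Sh}, which extends a construction of \cite{CEM}. If $\mathbf V=\mathbf L$, there is a $\kappa$-Aronszajn tree $T$ of sequences of integers that has an antichain $C$ of size $\kappa$ and satisfies the following: for every downward closed $S\subseteq T$ of size $\kappa$, some map $\varphi:T\to S$ preserves both the lexicographic order and incomparability.

Order $C$ lexicographically. As $T$ is $\kappa$-Aronszajn, $C$ embeds neither $\kappa$ nor $\kappa^*$. Given $Y\subseteq C$ of size $\kappa$, let $S$ be the set of nodes with at least two extensions in $Y$. It is downward closed and meets every level, so we have a map $\varphi$ as above. Choosing two extensions of $\varphi(t)$ in $Y$ for each $t\in C$ embeds $2\cdot C$ into $Y$. Apply Lemma \ref{lem:chain}. \fin

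Both statements of Corollary \ref{cor:posets} hold in the model of Theorem \ref{thm:aleph1}. To see that they fail in $\mathbf L$, take the chain $C$ just obtained for $\kappa=\aleph_1$. The graph $G_1(C)$ has finite VC-dimension, since the neighborhoods on each side are nested, and so it refutes (a). Its complement is also minimal prime and is also not equimorphic to a member of $\MM(\aleph_1)$. This complement is the comparability graph of the order on $C\times\{0,1\}$ in which $(x,i)<(y,j)$ when $x<y$ and $i\geq j$. That poset has width two, so it refutes (b). \fin

\section{Open questions}

Theorem \ref{thm:aleph1} uses tameness only in Lemma \ref{lem:tight}, and we have no substitute for that lemma in general.

\begin{question}
Is it consistent that $\MM(\aleph_1)$ is complete? Is it complete in the model of Theorem \ref{thm:aleph1}?
\end{question}

By Theorem \ref{thm:continuum}(a), CH must fail in any such model. The construction behind that theorem uses the fact that every infinite subset of $\NN$ has an infinite subset almost contained in, or almost disjoint from, each of countably many given sets. The analogous statement fails at $\omega_1$.

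\begin{question}
Does the Generalized Continuum Hypothesis imply that $\MM(\aleph_2)$ is not complete?
\end{question}

Finally, our model for the completeness of $\MM(\cc)$ requires a measurable cardinal.

\begin{question}
What is the consistency strength of the completeness of $\MM(\cc)$?
\end{question}

\end{document}
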